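\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A path argument]{A path argument for hyperbolic sets that lie in no locally maximal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of da Luz gives robust and transitive examples, on $\T^3$, of hyperbolic sets that lie in no locally maximal hyperbolic set. We give a short proof. It follows a single path, which starts in the hyperbolic set and runs into the stable manifold of a saddle of another index. Any locally maximal set containing the starting set has to follow this path up to the collision, and so cannot be hyperbolic. The same observation yields da Luz's example for Anosov diffeomorphisms of $\T^3$.
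\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of hyperbolic sets is written for the locally maximal ones, which contain every orbit that stays close to them. One would like to reduce the general case to this one by enlarging the set. This leads to the following question, a weak form of one raised by Alekseev and recorded in \cite[p.~272]{KH}.

\begin{Question*}
Can every hyperbolic set be enlarged to a locally maximal hyperbolic set?
\end{Question*}

Crovisier \cite{C} found the first counterexample, on $\T^4$. Fisher \cite{F} then gave robust counterexamples on every closed manifold of dimension at least two, using a Plykin attractor and a tangency. Those sets are not transitive, and Fisher's transitive examples are in dimension four. Dimension three was reached by da Luz \cite{dL}, and we reprove the two theorems of that paper that concern $\T^3$. Section~\ref{s:linear} contains the first.

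\begin{mainthm}[da Luz]\label{main1}
Each Anosov diffeomorphism of $\T^3$ has a compact, connected, invariant set $\Lambda\neq\T^3$ that lies in no locally maximal set other than $\T^3$.
\end{mainthm}

The second is our main object. We build the example in Section~\ref{s:example}, prove the first assertion in Section~\ref{s:proof}, and add transitivity in Section~\ref{s:trans}.

\begin{mainthm}[da Luz]\label{main2}
There is a nonempty open set $\mathcal U\subset\mathrm{Diff}^1(\T^3)$ such that each $g\in\mathcal U$ has a compact, connected, proper, invariant hyperbolic set $\Lambda_g$ that lies in no locally maximal hyperbolic set.

Moreover, $\mathcal U$ can be chosen so that each $g\in\mathcal U$ is transitive and $\Lambda_g$ is contained in a transitive hyperbolic set, which therefore lies in no locally maximal hyperbolic set either.
\end{mainthm}

The proof in \cite{dL} shows that a locally maximal set containing $\Lambda_g$ fills the torus. It uses subgroups of $\pi_1(\T^3)$ generated by chains, following Ma\~n\'e \cite{M2}, a semiconjugacy to the linear map, uniform control of the holonomies of two invariant foliations, and the robust minimality of the unstable foliation. We need none of these, because we only force one bad point into the set. Take a stable plane of a linear map, and a path in it whose backward iterates avoid the origin. Deform the map near the origin, so that the two ends of the path are attracted to different fixed points. Somewhere the path must meet the stable manifold of the saddle separating these two, and this is the bad point.

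The choice of ingredients is that of \cite{dL}: a path of Hancock \cite{H} and a deformation of Ma\~n\'e \cite{M}. We reprove the part of Hancock's result that we use. We also replace Ma\~n\'e's pitchfork by a one-sided bifurcation, so that the hyperbolic set remains a set of the linear map. Spreading membership in a locally maximal set along an arc of heteroclinic points is Fisher's idea \cite{F} (see also \cite[Section 3]{FPT}), and Lemma~\ref{l:clopen} is an abstract form of it. Robust connections between hyperbolic sets of different indices go back to Abraham and Smale \cite{AS}. Our contribution is to observe that Hancock's path is itself such an arc, and that it ends in such a connection. The third theorem of \cite{dL}, a positive result for surfaces, is independent of these two and is not treated here.

\section{Preliminaries}

Let $g$ be a diffeomorphism of a compact manifold. Hyperbolic sets are compact and invariant, and the \emph{index} of a point of such a set is the dimension of its stable space.

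\begin{definition}
A compact invariant set $\Delta$ is \emph{locally maximal} if, for some $\eps>0$, it contains every full orbit that stays within $\eps$ of it. As in \cite{dL}, a hyperbolic set is \emph{premaximal} if it lies in a locally maximal hyperbolic set.
\end{definition}

We use three textbook facts \cite[Chapters 6 and 18]{KH}.
\begin{enumerate}
\item[(F1)] On a hyperbolic set the index is locally constant and constant along orbits.
\item[(F2)] Let $U$ be a small enough closed neighborhood of a hyperbolic fixed point. Every $C^1$-close map has exactly one full orbit in $U$. It is a hyperbolic fixed point of the same index, close to the original one.
\item[(F3)] If $g'$ is $C^1$-close to a hyperbolic toral automorphism $A$, then $g'$ is Anosov, its invariant splitting is close to that of $A$, and $hA=g'h$ for a homeomorphism $h$ that tends to the identity as $g'\to A$.
\end{enumerate}

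Local maximality enters only through the next lemma.

\begin{lemma}\label{l:clopen}
Let $\Delta$ be locally maximal, and let $Z$ be a connected set such that $d(g^nz,\Delta)\to0$ as $|n|\to\infty$, uniformly for $z\in Z$. If $Z$ meets $\Delta$, then $Z\subset\Delta$.
\end{lemma}

\begin{proof}
Take $\eps$ from the definition, and $m$ such that $g^n(Z)$ lies within $\eps$ of $\Delta$ for $|n|>m$. If $z'\in Z$ is close enough to a point of $Z\cap\Delta$, the finitely many remaining iterates of $z'$ also lie within $\eps$ of $\Delta$, so $z'\in\Delta$. Thus $Z\cap\Delta$ is open in $Z$. It is also closed.
\end{proof}

\begin{proposition}\label{p:crit}
Let $\Lambda$ be a hyperbolic set of index $2$, and let $q,p,q'$ be distinct fixed points, with $p$ hyperbolic of index $1$. Suppose that a path $\gamma$, defined on $[0,1]$, has these properties:
\begin{enumerate}
\item[(a)] $\gamma(0)\in\Lambda$, and $d(g^{-n}\gamma(t),\Lambda)\to0$ as $n\to+\infty$, uniformly in $t$;
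\item[(b)] each $\gamma(t)$ is attracted to $q$, $p$ or $q'$, with $\gamma(0)$ attracted to $q$ and $\gamma(1)$ to $q'$;
\item[(c)] the parameters attracted to $q$, and those attracted to $q'$, form open subsets of $[0,1]$, on whose compact subsets the convergence is uniform.
\end{enumerate}
Then $\Lambda$ is not premaximal.
\end{proposition}

\begin{proof}
Let $t_*>0$ be the first parameter not attracted to $q$. By (c) it is not attracted to $q'$, so it is attracted to $p$. Suppose that $\Delta\supset\Lambda$ is locally maximal and hyperbolic. Since $\gamma(0)\in\Lambda$, we have $q\in\Lambda$, so Lemma~\ref{l:clopen} applies to $\gamma([0,t])$ for each $t<t_*$. As $\Delta$ is closed, $\gamma(t_*)\in\Delta$. By (F1), this point has index $2$ because its past approaches $\Lambda$, and index $1$ because its future approaches $p$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main1}: a path that forces the whole torus}\label{s:linear}

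Let $A$ be a hyperbolic automorphism of $\T^3$ with a stable plane $E\subset\R^3$ and an unstable eigenvector $e_u$ of eigenvalue $\lambda>1$. We use a Euclidean metric in which $e_u$ is a unit vector orthogonal to $E$. We assume $\|A|_E\|\le1/5$, as holds after passing to a power. Let $\pi:\R^3\to\T^3$ be the projection. Neither $E$ nor $\R e_u$ contains a nonzero lattice vector. Planes parallel to $E$ and half-lines parallel to $e_u$ have dense projections.

The following lemma is the only result of this section needed for Theorem~\ref{main2}.

\begin{lemma}[after Hancock \cite{H}]\label{l:hancock}
Every path $\sigma$ in $E$ can be uniformly approximated by paths $\gamma$ in $E$ for which $\bigcup_{n\ge0}\pi(A^{-n}\gamma)$ misses a neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $C_r=\{x+ue_u: x\in E,\ |x|<r,\ |u|<r\}$. For small $r$, the lattice translates of $C_r$ cut $E$ in a locally finite family of discs of radius $r$ with disjoint closures. Any path in $E$ can be pushed off these discs by moving each point at most $2r$: approximate it by a polygonal path that misses the centers, then project radially inside each disc.

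Obtain $\gamma_0$ in this way from $\sigma$, and $\gamma_{n+1}$ from $A^{-1}\gamma_n$. Then $|A\gamma_{n+1}-\gamma_n|\le2r/5$. Hence $A^n\gamma_n$ converges uniformly to a path $\gamma$, and
\[
|A^{-n}\gamma-\gamma_n|\le 2r\sum_{k\ge1}5^{-k}=r/2\qquad(n\ge0).
\]
So $\pi(A^{-n}\gamma)$ misses $\pi(C_{r/2})$ for all $n\geq 0$, and $|\gamma-\sigma|\le3r$.
\end{proof}

For such a path we put
\[
K=\bigcap_{m\ge0}\overline{\bigcup_{n\ge m}\pi(A^{-n}\gamma)}.
\]
This set is compact and invariant, it does not contain $0$, and $\pi(A^{-n}\gamma)$ approaches it uniformly. Recall also that if two polygonal paths in a plane cross transversally, then any two paths uniformly close to them meet.

\begin{proof}[Proof of Theorem \ref{main1}]
The statement is topological, and every Anosov diffeomorphism of $\T^3$ is conjugate to an automorphism \cite{Fr,N}. It suffices to find $\Lambda\ni0$ for some nonzero power of the automorphism. Indeed, the finitely many iterates of $\Lambda$ have empty interior and a connected union, and local maximality passes to powers. So let $A$ be as above.

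Choose $y\in E$ and $\tau>0$ with $\pi(y)=\pi(\tau e_u)$. Take a polygonal path $\sigma$ that crosses both $A\sigma$ and $\sigma+y$ transversally. Lemma~\ref{l:hancock} gives a path $\gamma$ that meets $A\gamma$ and $\gamma+y$. Then $S=\{0\}\cup\bigcup_{n\ge0}A^n\gamma$ and $T=S\cup(S+y)$ are compact connected subsets of $E$, and $0,y\in T$. Let $\Lambda$ be the closure of $\bigcup_{n\in\Z}\pi(A^nT)$. It is connected and invariant. Since $\pi(A^{-n}y)\to0$, it lies in $K\cup\pi(E)$, so it is proper.

Let $\Delta\supset\Lambda$ be locally maximal, and let $J=\{t\in\R:\pi(te_u)\in\Delta\}$. For $t\in J$ and $n\in\Z$, the connected set $Z=\pi(A^nT+te_u)$ contains $\pi(te_u)$. Its forward iterates shrink to the orbit of that point, and its backward iterates approach $\Lambda$. By Lemma~\ref{l:clopen}, $Z\subset\Delta$. In particular $t+\lambda^n\tau\in J$. So the closed set $J\ni0$ is preserved by arbitrarily small positive translations. It therefore contains $[0,\infty)$, and $\Delta=\T^3$.
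\end{proof}

\section{A one-sided version of Ma\~n\'e's example}\label{s:example}

From now on $A\in SL(3,\Z)$ has eigenvalues $0<\alpha<\beta\le1/5$ and $\lambda=1/(\alpha\beta)>25$. A high power of the companion matrix of $x^3-6x^2+5x-1$ will do. We use coordinates in which $A(s,c,u)=(\alpha s,\beta c,\lambda u)$, with their Euclidean metric. Thus $E=\{u=0\}$.

\subsection*{The set}
Draw a polygonal path in $E$ whose first half lies in $\{c<0\}$ and crosses its own image under $A$ transversally, and whose second half crosses the positive $c$-axis transversally. Approximate it using Lemma~\ref{l:hancock}, and stop the new path at a point of that half-axis. We get $\gamma:[0,1]\to E$ such that
\begin{itemize}
\item an initial piece $\gamma_-$ lies in $\{c<0\}$ and meets $A\gamma_-$;
\item $\gamma(1)$ lies on the positive $c$-axis.
\end{itemize}
With $K$ as in Section~\ref{s:linear}, define
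\[
\Lambda=K\cup\{0\}\cup\bigcup_{n\in\Z}\pi(A^n\gamma_-).
\]
This set is compact and invariant. It is also connected. Indeed, the union of the paths $\pi(A^n\gamma_-)$ is connected and has $0$ in its closure. Each point of $K$ lies in a Hausdorff limit of paths $\pi(A^{-n_k}\gamma)$, which is a connected subset of $K$ meeting that closure.

Let $D=\{|s|,|c|\le R\}\subset E$ contain $\gamma$ in its interior. Let $B\subset\R^3$ be the open ball of radius $\rho$ about the origin, and put $Q=D+[-\rho,\rho]e_u$. We take any $\rho$ so small that
\begin{enumerate}
\item[(i)] the paths $\pi(A^{-n}\gamma)$, $n\ge0$, stay at distance at least $2\rho$ from $0$;
\item[(ii)] $Q$ meets no lattice translate of $B$ other than $B$.
\end{enumerate}
The forward iterates of $\gamma_-$ stay in $D\cap\{c<0\}$. Hence $\Lambda$ misses the half-ball $V=\pi(B\cap\{c>0\})$.

\subsection*{The diffeomorphism}
We modify $A$ inside $V$. Let $\chi(s,u)$ be a smooth function with values in $[0,1]$, equal to $1$ near the origin and to $0$ for $|(s,u)|\ge\rho/2$. For $0<\kappa<\rho/2$, let $\theta\ge0$ be smooth and compactly supported in $(0,\kappa)$, such that $\psi(c)=\beta c+\theta(c)$ satisfies $\alpha<\psi'<2$ and has exactly three fixed points $0<a<b$, with $\psi'(a)>1>\psi'(b)$. We obtain $\theta$ for all $\kappa$ by rescaling a single graph, so that $\theta=O(\kappa)$. Put
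\[
F(s,c,u)=\bigl(\alpha s,\ \beta c+\chi(s,u)\theta(c),\ \lambda u\bigr)\quad\text{on }B,
\]
and extend $F-A$ periodically, by zero outside the translates of $B$. By (ii), the formula holds on all of $Q$. Since $F$ is increasing in $c$, it induces a diffeomorphism $f$ of $\T^3$. This map equals $A$ outside a compact set $N\subset V$. The points
\[
q=(0,0,0),\qquad p=(0,a,0),\qquad q'=(0,b,0)
\]
are hyperbolic fixed points of indices $2,1,2$, and $\gamma(1)$ is attracted to $q'$.

Up to $O(\kappa)$, the matrix $DF$ is diagonal with entries $\alpha$, $\beta+\chi\theta'\in(\alpha,2)$ and $\lambda$. Take $\kappa$ small. Then, for every $G$ that is $C^1$-close to $F$, the derivative $DG$ preserves the convex cone $\mathcal C=\{u\ge|(s,c)|\}$ and at least doubles the $u$-coordinate in it. Integrating along a segment gives
\begin{equation}\label{e:cone}
x-y\in\mathcal C\ \Longrightarrow\ u(G^nx)-u(G^ny)\ge2^n\bigl(u(x)-u(y)\bigr)\quad(n\ge0).
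\end{equation}

\subsection*{Its perturbations}
Let $g$ be $C^1$-close to $f$, with lift $G$ close to $F$. The map $A+(G-F)$ induces a diffeomorphism $g'$ that is $C^1$-close to $A$ and equals $g$ outside $N$. Let $h$ be given by (F3), and let $H$ be its lift close to the identity. If a compact set $X$ misses $N$, then so does $h(X)$ once $g$ is close enough to $f$. In that case
\begin{equation}\label{e:conj}
g=g'\ \text{ near }h(X),\qquad gh=hA\ \text{ on }X.
\end{equation}
In particular $\Lambda_g=h(\Lambda)$ is a compact, connected, proper hyperbolic set of $g$, of index $2$.

\section{Proof of Theorem \ref{main2}: a path that forces the wrong index}\label{s:proof}

For $g=f$, we will see that Proposition~\ref{p:crit} applies to $\pi\gamma$ itself. For nearby $g$ we need substitutes for the square $D$ and for the path. Put $\eps=\sup|G-F|$ and
\[
W=\{x\in Q:\ |u(G^nx)|\le\eps\ \text{ for all }n\ge0\}.
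\]
This set is compact. The $(s,c)$-part of $F(Q)$ lies in the interior of $D$, so $G(W)\subset W$ for small $\eps$. Write $q_g,p_g,q'_g$ for the continuations of $q,p,q'$. Both lemmas below hold for all $g$ close enough to $f$.

\begin{lemma}\label{l:basins}
Every point of $W$ is attracted to $q_g$, $p_g$ or $q_g'$. The basins of $q_g$ and $q_g'$ in $W$ are open in $W$, and the convergence is uniform on their compact subsets. These basins contain the points of $W$ in fixed neighborhoods of $q$ and $q'$, respectively.
\end{lemma}

\begin{proof}
Take disjoint closed cubes of half-side $\delta$ centered at $q,p,q'$. Choose $\delta$ so small that (F2) holds in them, $\chi=1$ on them, and $\psi$ contracts $[-\delta,\delta]$ and $[b-\delta,b+\delta]$. Then let $\eps$ be much smaller than $\delta$.

An orbit $(s_n,c_n,u_n)$ in $W$ has $|u_n|\le\eps$ and, eventually, $|s_n|\le2\eps$. From then on $|c_{n+1}-\psi(c_n)|\le\eps$. As $\psi$ is increasing, $c_n$ can pass each of the points $\pm\delta$, $a\pm\delta$, $b\pm\delta$ in only one direction. Outside the three intervals that they bound, it drifts at a definite speed. So the orbit ends up in one of the cubes, and by (F2) it converges to the fixed point there.

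If $U$ is the cube at $q$ or at $q'$, then $G(U\cap W)\subset U\cap W$. By (F2), the nested compact sets $G^n(U\cap W)$ shrink to the fixed point in $U$. Its basin in $W$ thus consists of the points whose orbit enters the interior of $U$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{l:path}
Each arc $I_t=H\bigl(\gamma(t)+[-\rho,\rho]e_u\bigr)$ meets $W$ in exactly one point $\gamma_g(t)$. The map $\gamma_g$ is continuous and tends uniformly to $\gamma$ as $g\to f$.
\end{lemma}

\begin{proof}
We have $|u(Gx)-\lambda u(x)|\le\eps$ on $\R^3$. So the conditions $u>\eps$ and $u<-\eps$ are each preserved by $G$. The points whose orbit eventually satisfies the first, and those whose orbit eventually satisfies the second, form two disjoint open sets. Each contains an end of $I_t$, so some point of $I_t$ is in neither. Such a point has $|u|\le\eps$, hence is close to $\gamma(t)$, and it belongs to $W$.

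The arc $I_t$ lies in a lifted unstable manifold of $g'$, so it is tangent to $\mathcal C$. By \eqref{e:cone} it cannot contain two points of $W$. Finally, $\gamma_g$ is continuous because its graph is compact.
\end{proof}

The next statement is the first assertion of Theorem~\ref{main2}.

\begin{theorem}\label{t:robust}
For all $g$ in a $C^1$-neighborhood of $f$, the set $\Lambda_g$ is not premaximal.
\end{theorem}

\begin{proof}
We check that Proposition~\ref{p:crit} applies to the projections of $\gamma_g$ and of $q_g,p_g,q_g'$. Write $\gamma_g(t)=H(\gamma(t)+u_te_u)$, with $|u_t|\le\rho$. By (i), the backward $A$-orbit of $\pi(\gamma(t)+u_te_u)$ stays outside $\pi(B)$. So \eqref{e:conj} gives
\[
g^{-n}\pi\gamma_g(t)=h\pi\bigl(A^{-n}\gamma(t)+\lambda^{-n}u_te_u\bigr)\qquad(n\geq 0),
\]
which approaches $h(K)\subset\Lambda_g$ uniformly in $t$.

Since $\pi\gamma(0)\in\Lambda$, \eqref{e:conj} also gives $G^nH\gamma(0)=HA^n\gamma(0)$. This orbit converges to $H(0)=q_g$, so it never has $|u|>\eps$. Hence $H\gamma(0)\in W$, that is, $\gamma_g(0)=H\gamma(0)$. Thus $\pi\gamma_g(0)\in\Lambda_g$, which completes (a), and $\gamma_g(0)$ is attracted to $q_g$.

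Some iterate $F^m\gamma(1)$ is interior to the neighborhood of $q'$ given by Lemma~\ref{l:basins}. For $g$ close to $f$, so is $G^m\gamma_g(1)$. Hence $\gamma_g(1)$ is attracted to $q_g'$. The rest of (b) and (c) is Lemma~\ref{l:basins}.
\end{proof}

\section{The examples can be made transitive}\label{s:trans}

Theorem~\ref{t:robust} holds whenever $\rho$, and then $\kappa$, are small enough. We use this freedom to prove the second assertion of Theorem~\ref{main2}. The first lemma enlarges the set by shadowing, which is a classical device (compare \cite{K}).

\begin{lemma}\label{l:gamma}
If $\rho$ is small enough, then $\Lambda$ lies in a compact, transitive, $A$-invariant set $\Gamma$ disjoint from $N$.
\end{lemma}

\begin{proof}
Take a closed disc $D_0\subset D\cap\{c<0\}$, and put $J_0=[1,2]e_u$. By density of the linear leaves and compactness, there is $L$ such that every unstable segment of radius $L$ meets $\pi(D_0)$, and every stable disc of radius $L$ meets $\pi(J_0)$. Let $P^s$ be the set of points of $\pi(D_0)$ on such a segment centered in $K$. Let $P^u$ be the set of points of $\pi(J_0)$ on such a disc centered in $K$. Let $\Lambda'$ be the union of $\Lambda$ and the orbits of these two compact sets.

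The backward iterates of $P^s$ and the forward iterates of $P^u$ do not contain $0$ and approach $K$ uniformly, so they miss a neighborhood of $0$. The other iterates tend to $0$ inside $\pi(D\cap\{c<0\})$ or $\pi([0,2]e_u)$. Thus $\Lambda'$ is compact and invariant, and it misses $V$ if $\rho$ is small.

Given $x\in K$, pick $y_n\in P^s$ within unstable distance $L$ of $A^nx$. The points $A^{-n}y_n\in\Lambda'$ tend to $x$, and their forward orbits tend to $0$. In the same way, $x$ is a limit of points of $\Lambda'$ whose backward orbits tend to $0$. Every orbit of $\Lambda'$ approaches $K\cup\{0\}$ in both time directions. So for each $\eta>0$, any two points of $\Lambda'$ are joined, through $0$, by an $\eta$-pseudo-orbit in $\Lambda'$.

It follows that the shift is transitive on the compact space of sequences $(x_n)_{n\in\Z}$ in $\Lambda'$ with $d(Ax_n,x_{n+1})\le\eta$. By the shadowing lemma \cite[Section 18.1]{KH}, for small $\eta$ each such sequence is followed within $O(\eta)$ by a unique orbit, which depends continuously on it. These orbits form a compact transitive set $\Gamma\supset\Lambda'$, lying within $O(\eta)$ of $\Lambda'$. For small $\eta$ it misses $N$.
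\end{proof}

By \eqref{e:conj}, for $g$ close to $f$ the set $h(\Gamma)$ is a transitive hyperbolic set of $g$ containing $\Lambda_g$.

It remains to treat $g$ itself. The argument is Ma\~n\'e's \cite{M}, and we repeat it only because our bifurcation differs from his.

\begin{lemma}\label{l:mane}
If $\rho$, and then $\kappa$, are small enough, every $g$ close to $f$ is transitive.
\end{lemma}

\begin{proof}
Fix $r$ such that lattice points are more than $30r$ apart, and let $\rho<r$. For small $\kappa$ and $g$ close to $f$, there is a thin cone about the $u$-axis that is preserved and expanded by $DG$. There is also a thin cone about the $s$-axis that is preserved by $DG^{-1}$ and expanded by a factor of at least $4$. Both can be made as thin as we like. Every long enough unstable segment of $A$ crosses, near its center, any given stable disc of radius $r/2$, and the required length is uniform. These crossings are topologically stable. So we may assume that every long enough curve in the $u$-cone meets the $h$-image of every such disc.

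Let $O_1,O_2$ be nonempty open sets. Some forward iterate of $O_1$ contains a curve of this kind. It therefore suffices to find the $h$-image of such a disc in a backward iterate of $O_2$.

Some $g^{-m}(O_2)$ contains a curve of length $12r$ in the $s$-cone. Any such curve has a subarc of length $3r$ at distance at least $2r$ from $0$, and the preimage of this subarc has length at least $12r$. Taking nested subarcs, we find $x=h(y)\in g^{-m}(O_2)$ whose backward orbit stays at distance at least $2r$ from $0$. Since $g=g'$ along this orbit, $g^{-n}x=h(A^{-n}y)$ for $n\geq0$.

Let $D_n$ be the stable disc of radius $r/2$ centered at $A^{-n}y$. The discs $A^kD_n$, $0\le k\le n$, miss $\pi(B)$. So \eqref{e:conj} gives $g^nh(D_n)=h(A^nD_n)$, and these sets shrink to $x$. For large $n$ we get $h(D_n)\subset g^{-m-n}(O_2)$.
\end{proof}

Theorem~\ref{t:robust} and Lemmas~\ref{l:gamma} and~\ref{l:mane} together prove Theorem~\ref{main2}.

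\end{document}
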